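\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Prob}{{\rm Prob}}

\begin{document}

\title{Exact Barkhausen Noise and New Critical Exponents in the Demagnetization Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The avalanche size distribution along the demagnetization curve of the
zero temperature random-field Ising model is obtained exactly on the
Bethe lattice. Below the critical field the exponents are $\beta=1$,
$\delta=2$, and $\tau+\sigma\beta\delta=5/2$, in place of the
saturation loop values $1/2$, $3$, and $9/4$. The exponent $X'$
relating the two curves, which was thought to vanish on this lattice,
equals $-1$. A ferromagnetic infinite range coupling of arbitrary
strength is then added. On hypercubic lattices of any dimension
$d\ge2$, symmetric demagnetization is proved to obey $\delta\le2$ at
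effective fields between zero and twice the exchange. On the Bethe
lattice the coupling makes the transition first order, although the
saturation loop stays critical.

\end{abstract}

\maketitle

%\section{Introduction}

Barkhausen noise has become a standard test of universality far from
equilibrium. In the zero temperature random-field Ising model (RFIM)
the saturation hysteresis loop has a disorder induced critical point,
where avalanches of all sizes occur \cite{Sethna93,Dahmen96,Per99}.
Less is known about the interior of the loop. Of particular interest is
the {\it demagnetization curve}, which is traced by the tips of the
nested subloops produced by an ac field of slowly decreasing amplitude.

Carpenter and Dahmen \cite{CD} found critical scaling along this curve
in three dimensional simulations. They argued that its exponents
(subscript $d$) differ from those of the saturation loop only through
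\be
X'=(\beta\delta-\beta_d\delta_d)/\nu .
\label{Xdef}
\ee
Their data were compatible with $X'=0$. They also inferred that $X'=0$
on the Bethe lattice, where Colaiori, Gabrielli, and Zapperi had found
$\beta=1/2$ for the remanent magnetization \cite{CGZ}. Later work
examined subloop scaling numerically \cite{Car05}, and placed the
demagnetized state in the universality class of the saturation loop and
the ground state \cite{Col04,Alava05}. The demagnetization curve is
known exactly for the chain \cite{Dante}, and on the Bethe lattice
through recursion relations that were integrated numerically
\cite{CGZ}. The avalanches on the Bethe lattice have been solved for the
saturation loop \cite{SSD}.

In this letter we show that the two curves need not share their
exponents. We first solve for the avalanches along the whole
demagnetization curve of the Bethe lattice, and find $X'=-1$ below the
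critical field. We then add a ferromagnetic infinite range coupling.
For hypercubic lattices we prove an inequality that excludes the
saturation value of $\delta$, and for the Bethe lattice we show that
the critical point gives way to a first order transition.

%\section{Model}

The $N$ spins $s_i=\pm1$ have the Hamiltonian
\be
{\mathcal H}=-J\sum_{\langle ij\rangle}s_is_j
-\sum_i\left(H+h_i+\tfrac12KM\right)s_i ,
\ee
with $J>0$, $K\ge0$, and $M=\sum_is_i/N$. Our $K$ is $-J_{inf}$ in the
notation of Ref.~\cite{CD}. The random fields $h_i$ are independent,
with a Gaussian density $\rho$ of width $R$. The field $H$ varies
adiabatically, and a spin flips when it opposes its local field
$J\sum_js_j+h_i+H+KM$.

We use two standard properties of this dynamics
\cite{Middleton,Sethna93}. The first is {\it no passing}: raising the
field to $H$ from a state $s$ leads to the lowest state above $s$ in
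which no down spin is unstable at $H$, whatever the order of the flips.
The mirror statement holds for lowering the field. The second is
{\it return point memory}: a subloop closes on the state from which it
started.

%\section{Demagnetization}

Starting from saturation, the field is reversed at
$H_1,-H_1,H_2,-H_2,\dots$ with $H_1>H_2>\cdots$. Exact demagnetization
is the limit of vanishing steps. We call a spin {\it active} if it is
up at the positive tip of the current subloop and down at the negative
tip. Otherwise it is {\it frozen}, and by no passing it never flips
again. The demagnetization curve $M_d(H)$ is the magnetization at the
positive tip. Its avalanches are the groups of spins that freeze down
together, and $D(S,H)\,dH$ is the number of these of size $S$ per site.

We first set $K=0$ and consider the center of a Cayley tree with
coordination number $z\ge4$ and a free boundary. The depth is sent to
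infinity last. Let $\Sigma_n$ be a sum of $n$ independent signs, each
positive with probability $P$, and let $\langle\cdot\rangle_P$ be the
average over them. For $P=1/2$ let $X_n=h+J\Sigma_n$, with density
$\rho_n$, and define
\be
\begin{split}
W_n(H)&=\Prob(|X_n|<H),\\
G_n(t)&=\Prob(|X_n+t|<J).
\end{split}
\ee
At fixed $h$, the probability that $|X_n|<J$ is an even step function
decreasing in $|h|$. Averaging it over the Gaussian shows that
$G_n'(t)<0$ for $t>0$ and that $\partial_RW_n(J)<0$. The critical
disorder $R_c$ is the zero of
\be
\lambda=1-(z-1)W_{z-2}(J)
\ee
\cite{DSS}, so $\lambda\propto r=(R-R_c)/R$ near $R_c$. On the tree we
always take $R>R_c$. Below, $C$ and $c$ denote positive constants whose
values may change.

For $H\ge J$ the tips lie on the saturation loop \cite{Shukla}. Indeed,
suppose that some spins are up on the descending branch at $-H'$ and
down on the ascending branch at $H$, with $H+H'\ge2J$. They form a
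forest, so one of them has at most one neighbor of the same kind. Its
local field in the first state exceeds that in the second by at most
$2J-H-H'\le0$, a contradiction. The first state thus lies below the
second, and by no passing the sweeps carry each into the other.

On the ascending branch, the probability $P(H)$ that a spin is up while
one neighbor is held down solves \cite{DSS}
\be
P=F(P,H)\equiv\langle\Prob(h+H-J+J\Sigma_{z-1}>0)\rangle_P .
\label{Peq}
\ee
It satisfies $P(2J-H)=1-P(H)$. The avalanches form a branching process
\cite{SSD} with branching ratio
\be
\mu=\partial_PF=(z-1)\langle G_0(H-J+J\Sigma_{z-2})\rangle_P .
\label{muhigh}
\ee

We will need the following monotonicity property. Suppose that
$f_k(t)=\langle f(t+J\Sigma_k)\rangle_{1/2}$ is even and decreasing in
$|t|$ for all $k\le n$. Then $\langle f(t+J\Sigma_n)\rangle_P$ decreases
with $t\ge0$ and with $P\ge1/2$. To see this, regard each sign as forced
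to $+1$ with probability $2P-1$ and as fair otherwise. With $j$ forced
signs the average is $f_{n-j}(t+jJ)$. This decreases with $t$, and also
with $j$, because it is the mean of the two values
$f_{n-j-1}(t+jJ\pm J)$. For $t\ge J$ the same identity makes the
hypothesis on $f_n$ unnecessary.

It follows that $\mu\le1-\lambda$ for $H\ge J$ and $P\ge1/2$, so the
iteration of Eq.~\ref{Peq} from the boundary converges. Put $p=P-1/2$.
The terms $j\le2$, together with $(1-\mu)\,dP=\partial_HF\,dH$, give
\be
1-\mu\simeq\lambda+bp^2,\qquad
\rho_{z-1}(0)(H-J)\simeq\lambda p+\tfrac13bp^3,
\label{high}
\ee
where $b=(z-1)(z-2)(z-3)[G_{z-4}(0)-G_{z-4}(2J)]>0$. The singular part
of the magnetization is proportional to $p$. This is the known critical
point, with $H_c=J$, $\beta=1/2$, and $\delta=3$.

%\section{Exact Solution}

The new behavior occurs for $H<J$. Working inward from the leaves,
define for each directed bond
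\be
Y_{j\to i}=h_j+J\sum_{k\ne i}s_{k\to j},\qquad
s_{j\to i}={\rm sign}\,Y_{j\to i},
\ee
where $k$ runs over the neighbors of $j$. Let
$\phi_j=Y_{j\to i}+Js_{i\to j}$, which does not depend on the choice of
neighbor $i$. Holding $i$ down cancels an applied field $J$ at site $j$,
and holding it up cancels a field $-J$. By induction $s_{j\to i}$ is the
state of $j$ in both cases, on the ascending and descending branches
respectively. At amplitude $J$ the tips are therefore
$s_j={\rm sign}(\phi_j\pm J)$, and $j$ is active exactly when
$|\phi_j|<J$.

If $j$ is active, then $s_{i\to j}=-s_{j\to i}$ for every neighbor $i$,
since equal signs would give $|\phi_j|>J$. We may thus orient the bonds
between active spins, calling $i$ a {\it predecessor} of $j$ if
$s_{i\to j}=+1$ and a {\it successor} otherwise. Chains of such bonds
define ancestors and descendants. A frozen neighbor $i$ has
$\phi_i=s_{i\to j}(|Y_{i\to j}|-J)$ and $|\phi_i|>J$, so it is frozen in
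the state $s_{i\to j}$. Hence the local field on $j$ is $\phi_j+H$
whenever its predecessors are up and its successors are down.

Now raise the field to $H<J$ from the negative tip. Consider the first
spin $j$ to flip ahead of one of its predecessors. Its successors are
all still down, so its local field is at most $\phi_j-2J+H<0$. There is
therefore no such spin. A spin flips up exactly when it and all its
active ancestors have $\phi>-H$. Those that fail to flip can only be
successors of the spins that remain active, so every frozen neighbor $i$
of an active $j$ is still in the state $s_{i\to j}$. The mirror argument
applies to the descending sweep, and both can be iterated.

Exact demagnetization thus reduces to a single rule. {\it When the
amplitude falls through $|\phi_j|$, a spin $j$ that is still active
freezes with the sign of $\phi_j$. It takes with it all its active
descendants if $\phi_j<0$, and all its active ancestors if $\phi_j>0$.}

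Apply this rule to the branch behind the bond $j\to i$, supposing that
$i$ stays active, so that $\phi_j=Y_{j\to i}-Js_{j\to i}$. We say that
the branch {\it fires} when $j$ freezes with the sign $-s_{j\to i}$,
since this is when it would take $i$ along. The branches attached to $i$
are independent, and $i$ is active at amplitude $H$ exactly when
$|\phi_i|<H$ and none of them has fired. Let $q(H)$ be the probability
that a branch has not yet fired. By up-down symmetry, $s_{j\to i}$ is a
fair sign independent of the firing amplitude.

A branch can fire at $H$ in two ways. In the first, none of its $z-1$
subbranches has fired and $|Y_{j\to i}|=J-H$. In the second, a subbranch
with $s_{k\to j}=s_{j\to i}$ fires while $j$ is active. Then the
contributions of $i$ and $k$ to $\phi_j$ cancel, and the condition is
$|X_{z-2}|<H$, which itself guarantees that the two signs agree. The
probability $\tilde q$ for the next generation therefore obeys
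\be
\tilde q\,'=2q^{z-1}\rho_{z-1}(J-H)+(z-1)q^{z-2}W_{z-2}(H)\,q',
\ee
with $\tilde q(J)=q(J)=1$. Integrate from $H$ to $J$, treating the last
term by parts. A change $e(H)$ in $q$ then changes $\tilde q$ by at most
$(1-\lambda)|e(H)|+C\int_H^J|e|$. This is a contraction in the norm
$\sup|e(H)|\exp[-\gamma(J-H)]$ for large $\gamma$. The recursion
converges, and deep in the tree
\be
\begin{gathered}
(1-\mu)\,q'=2q^{z-1}\rho_{z-1}(J-H),\\
\mu=(z-1)q^{z-2}W_{z-2}(H),\qquad M_d=q^zW_z(H).
\end{gathered}
\label{ode}
\ee
The last formula is the probability of being active, since the frozen
spins average to zero. Equation~\ref{ode} agrees with the zero step
limit of the recursions of Ref.~\cite{CGZ}, whose variables $U$ and $D$
both become $q/2$.

The freezing rule also gives the noise. An avalanche consists of an
active spin with $\phi=-H$ and all its active descendants. Take a branch
that has $s_{j\to i}=-1$ and has not fired, an event of probability
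$q/2$. Given this, $j$ is active and has $l$ subbranches of negative
sign with probability
\be
\pi_l=\binom{z-1}{l}\Big(\frac q2\Big)^{z-2}
\Prob\big(|h+J(z-2l)|<H\big).
\ee
These subbranches are independent copies of the conditioned branch. The
generating function $u(w)$ for the number of spins that it contributes,
and the avalanche size distribution, are therefore given by
\begin{gather}
u=1+\sum_{l=0}^{z-1}\pi_l\,(wu^l-1),
\label{ueq}\\
\sum_SD(S,H)w^S=w\Big(\frac q2\Big)^z\sum_{l=0}^z\binom zl
\rho\big(H+J(z-2l)\big)u^l .
\label{Deq}
\end{gather}
The branching ratio $\sum_ll\pi_l$ equals the $\mu$ of Eq.~\ref{ode}.
For $H>J$ the result of Ref.~\cite{SSD} has the same form, with
\[
\pi_l=\binom{z-1}{l}P^{z-1-l}(1-P)^{l-1}G_0\big(H+J(z-2l-1)\big)
\]
and with $(q/2)^z$ replaced by $P^{z-l}(1-P)^l$ inside the sum. The two
solutions join at $H=J$. As a check, Eqs.~\ref{ueq} and \ref{Deq} give
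\be
2\sum_SSD=2q^z\rho_z(H)+\frac{2zq^{2z-2}W_z(H)\rho_{z-1}(J-H)}{1-\mu},
\label{slope}
\ee
which by Eq.~\ref{ode} is $M_d'(H)$, as it must be.

%\section{Exponent Relations and Scaling}

To extract the exponents, let $t=J-H>0$ and $\lambda$ be small. Since
$\mu\le q$, Eq.~\ref{ode} gives $d(1-q)^2/dt\le4\rho_{z-1}(t)$, so that
$1-q=O(t^{1/2})$ uniformly in $\lambda$. Differentiating $\mu$ gives
\[
(1-\mu)\frac{d(1-\mu)}{dt}=2(z-2)\mu q^{z-2}\rho_{z-1}(t)+O(1-\mu).
\]
At the critical point the right side tends to
$\kappa=2(z-2)\rho_{z-1}(0)$. Therefore
\be
1-\mu\simeq\sqrt{\lambda^2+2\kappa(J-H)} .
\label{mulow}
\ee
Let $M_c$ be the value of $W_z(J)$ at $R_c$. Integrating
Eq.~\ref{slope} yields the equation of state
\be
M_d(J)-M_d(H)\simeq\frac{zM_c}{z-2}
\left[\sqrt{\lambda^2+2\kappa(J-H)}-\lambda\right].
\label{eos}
\ee
Thus $\beta_d=1$ and $\delta_d=2$. The reason for the change is that
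spins freezing at the opposite tip are lost to the avalanches. This
makes $1-\mu$ grow linearly with $M_d(J)-M_d(H)$, whereas on the
saturation loop it grows quadratically.

In the branching process of Eq.~\ref{ueq}, a spin has $l$ slots with
probability $\pi_l/\pi$, where $\pi=\sum_l\pi_l$. Each slot holds an
offspring with probability $\pi$. At the critical point $\pi=2M_c<1$ and
$\sum_ll(l-1)\pi_l=(z-2)/2$. The offspring number is thus bounded and
aperiodic, with variance $v=(z-2)M_c$. If the triggering spin has $k$
offspring, the size is $S$ with probability $k/(S-1)$ times the
probability that $S-1$ independent offspring numbers sum to $S-1-k$
\cite{Dwass}. The local limit theorem \cite{Petrov}, applied after
exponentially tilting the offspring law to mean one, then gives
\be
D(S,H)\simeq A\,S^{-3/2}\exp[-S(1-\mu)^2/2v]
\label{Dscal}
\ee
on both sides of $H=J$, with $A=zM_c\rho_{z-1}(0)/\sqrt{2\pi v}$. (In
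$A$, $\pi$ has its usual meaning.) This holds as $S\to\infty$ with
$S(1-\mu)^2$ bounded. The same tilting bounds $D$ by
$CS^{-3/2}e^{-cS(1-\mu)^2}$ near the critical point, and other fields
contribute exponentially little.

We may therefore integrate over the field on each side. Using
Eqs.~\ref{mulow} and \ref{high},
\begin{align}
D^{int}_{H<J}&\simeq\frac{Av}{\kappa}\,S^{-5/2}e^{-S\lambda^2/2v},
\label{intlow}\\
D^{int}_{H>J}&\simeq\frac{AS^{-3/2}}{\rho_{z-1}(0)}\int_0^\infty\!dp\,
(\lambda+bp^2)e^{-S(\lambda+bp^2)^2/2v}.
\label{inthigh}
\end{align}
The second has the familiar mean field form
$S^{-9/4}{\mathcal D}(S\lambda^2)$ \cite{Dahmen96}. The exponent $5/2$
of the first also occurs at the spinodal of the saturation loop for
$R<R_c$ \cite{SSD}, but here it arises without any jump. The mean number
of avalanche spins at distance $\ell$ from the trigger decays as
$\mu^\ell$, so $\nu$ is the same on both sides. Table~\ref{exptab}
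collects the results.

\begin{table}
\caption{\label{exptab}
Exact exponents on the Bethe lattice for every $z\ge4$. The value
$\nu=1/2$ follows the usual convention that spatial distance is the
square root of distance along the tree. Independently of this
convention, $\nu X'=-1/2$ for $H<J$.}
\begin{ruledtabular}
\begin{tabular}{c c c}
Exponent & Saturation loop, and & Demagnetization\\
 & demagnetization, $H>J$ & $H<J$\\
\hline
$\tau$ & $3/2$ & $3/2$\\
$\sigma$ & $1/2$ & $1/2$\\
$\nu$ & $1/2$ & $1/2$\\
$\beta$ & $1/2$ & $1$\\
$\delta$ & $3$ & $2$\\
$\tau+\sigma\beta\delta$ & $9/4$ & $5/2$\\
$X'$ & $0$ & $-1$
\end{tabular}
\end{ruledtabular}
\end{table}

The relations of Ref.~\cite{CD} were derived from subloops whose tips
lie below the critical point. On that side we find
\be
\nu X'=\tfrac32-2=-\tfrac12 .
\ee
With this value the relations $\beta_d=\beta-\nu X'$ and
$(\tau+\sigma\beta\delta)_d=\tau+\sigma\beta\delta-\sigma\nu X'$ both
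hold. The exponent $1/2$ of Ref.~\cite{CGZ} concerns $R<R_c$, where a
jump in the saturation loop intervenes, and does not govern this side.
No single $X'$ describes the whole curve.

The solution also shows how the difference can escape detection.
Equation~\ref{intlow} is smaller than Eq.~\ref{inthigh} by a factor of
order $S^{-1/4}$, and the saturation loop gives Eq.~\ref{inthigh} with
$p$ running over the whole line. The noise integrated over all fields
thus tends to exactly one half of the saturation loop result. A collapse
of it returns the saturation exponents and a constant multiple of the
saturation scaling function, even though $X'\ne0$ at low fields. This is
the pattern reported in Ref.~\cite{CD}.

%\section{Long Range}

We now take $K>0$, and begin with a periodic hypercubic lattice in
$d\ge2$ at any disorder. Let $x=H+KM$ be the effective field. At the
tips of the $n$th subloop it equals $x_n^+$ and $-x_n^-$, and the
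magnetizations are $M_n^\pm$. Fix $0<\eta<J$ and let
$I=[\eta,2J-\eta]$. We prove that whenever $n<n'$ and
$x_n^\pm,x_{n'}^\pm\in I$,
\be
|M_n^+-M_{n'}^+|\,|M_n^--M_{n'}^-|\le C(H_n-H_{n'})+o(1).
\label{ineq}
\ee
Here $C$ depends only on $d,J,K,R,\eta$, and is bounded on compact
ranges of these. The error tends to zero in probability as $N\to\infty$,
uniformly over $n$, $n'$, and the choice of amplitudes.

Consider a plaquette with sites $1,2,3,4$ in cyclic order, whose outside
neighbors all have $h>(2d+2)J$. These neighbors are up whenever
$|x|<2J$. Write $\tilde h_i=h_i+(2d-2)J$, and suppose that
\be
\tilde h_1=2J-\alpha_+,\quad\tilde h_3=\alpha_--2J,\quad
|\tilde h_2|,|\tilde h_4|<\eta,
\ee
with $\alpha_\pm\in I$. Let $|x|\le2J-\eta$. If all four spins are down,
only spin 1 can become unstable, and it does so at $x=\alpha_+$. Spins 2
and 4 then have local fields $\tilde h_i+x>0$ and follow, as does spin
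3. In the same way the four flip down together at $x=-\alpha_-$,
starting from spin 3. The plaquette is thus a Preisach unit
\cite{Bertotti} with thresholds $\alpha_+$ and $-\alpha_-$.

Select the units with $x_{n'}^+<\alpha_+<x_n^+$ and
$x_{n'}^-<\alpha_-<x_n^-$. They are active in subloop $n$ and frozen in
subloop $n'$. Let $Z_+$ and $Z_-$ be the numbers of their spins that
have frozen up and down. Take the positive tip $n'$, turn the $Z_+$
spins down, and call the result $s^*$. This state lies above the
negative tip $n$. In the applied field $H_{n'}+2KZ_+/N$ its effective
field is $x_{n'}^+$, so none of its down spins is unstable.

Suppose that $H_n\le H_{n'}+2KZ_+/N$, so that $Z_+>0$. By no passing,
raising the field to $H_n$ from the negative tip $n$ then ends at or
below $s^*$. By return point memory it ends at the positive tip $n$,
where the $Z_+$ spins are up. This is a contradiction. The mirror
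argument applies to $Z_-$, and so
\be
2KZ_\pm/N<H_n-H_{n'} .
\label{Zbound}
\ee

Now place one plaquette, with its neighbors, in each block of side 4.
These plaquettes are independent. Each is a unit with positive
probability, and $(\alpha_+,\alpha_-)$ has a density bounded below on
$I\times I$. The Glivenko-Cantelli theorem gives, uniformly over
rectangles of thresholds,
\[
(Z_++Z_-)/N\ge c\,(x_n^+-x_{n'}^+)(x_n^--x_{n'}^-)-o(1).
\]
Since $x_n^\pm-x_{n'}^\pm\ge K|M_n^\pm-M_{n'}^\pm|$, Eq.~\ref{Zbound}
now gives Eq.~\ref{ineq}.

One consequence is that the two tips cannot make macroscopic jumps at
the same amplitude in this range. Another is that if the subloops remain
symmetric as $N\to\infty$, then
\be
|M_d(H)-M_d(H')|\le C|H-H'|^{1/2},\quad\mbox{so}\quad\delta_d\le2 .
\label{holder}
\ee
This holds on both sides of any critical point whose effective field
lies in $(0,2J)$. For comparison, the critical field of the cubic
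lattice at $K=0$ is about $1.435J$ \cite{Per99}. The mean field critical
point of the saturation loop has $\delta=3$ \cite{Sethna93,Dahmen96},
which Eq.~\ref{holder} excludes for the demagnetization curve.

On the Bethe lattice we can go further. We treat the infinite range term
self-consistently, with $M$ the magnetization deep in the tree, and
follow the symmetric family of subloops. For $K=0$, let $m_s(y)$ be the
ascending saturation branch, and let $m(y;x)$ be the magnetization at
field $y$ on the ascending half of the subloop of amplitude $x$. The
demagnetization curve found above is $m_d(x)=m(x;x)$.

For $K>0$ the same subloops are traced in the effective field, at the
applied amplitude $H=x-Km_d(x)$. A sweep stops at the first $y$ for
which $y-Km(y;x)=H$, as in the moving Preisach model
\cite{Bertotti,Rach}. It therefore reaches its tip exactly when
$K\Gamma(y,x)<1$ for all $-x\le y<x$, where
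\be
\Gamma(y,x)=\frac{m_d(x)-m(y;x)}{x-y}
\ee
is the slope of a chord ending at the tip. The demagnetization curve has
slope $m_d'/(1-Km_d')$, which would first diverge at $K=1/\chi$, with
$\chi=\max m_d'$. We show that for every $R>R_c$
\be
\Gamma(y,x)\le\chi+C(x-y),\qquad\Lambda\equiv\sup\Gamma>\chi .
\label{chord}
\ee

For $x\ge J$ the first inequality follows from $m(y;x)\ge m_s(y)$ and
the boundedness of $m_s''$. For $x<J$, an active spin is still down at
$y$ only if it or one of its active ancestors has $-x<\phi<-y$. Summing
over the paths to such an ancestor bounds $m_d(x)-m(y;x)$ by
\[
\int_y^x\left[2q^z\rho_z(t)
+\frac{2zq^{2z-2}W_z(x)\rho_{z-1}(J-t)}{1-\mu}\right]dt,
\]
with $q$ and $\mu$ taken at $x$. By Eq.~\ref{slope} the integrand is
$m_d'(x)+O(x-t)$, as required. Since also $\Gamma\le2/(x-y)$, $\Lambda$
is finite.

For the second inequality we must locate the maximum of $m_d'$. For
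$x\ge J$ we have $m_d=m_s$, and
\be
\begin{split}
m_s'={}&2\langle\rho(x+J\Sigma_z)\rangle_P
+\frac{2z}{1-\mu}\langle G_0(x+J\Sigma_{z-1})\rangle_P\\
&\qquad\times\langle\rho(x-J+J\Sigma_{z-1})\rangle_P ,
\end{split}
\label{msprime}
\ee
which matches Eq.~\ref{slope} at $x=J$. If $R^2\ge(z-1)J^2$, then
$\rho_n$ is log-concave for $n\le z-1$. Indeed, it is a convolution of
$n$ symmetric mixtures of Gaussians with centers $\pm J$ and width at
least $J$, each of which is log-concave. The condition holds for all
$R>R_c$. For $z=4$ this is because $R_c=1.781J$ \cite{DSS,CGZ}. For
$z\ge5$, Jensen's inequality at $R^2=(z-1)J^2$ gives
\[
1-\lambda\ge\sqrt{2(z-1)/\pi}\,\exp\left[-\frac{z-5/3}{2(z-1)}\right]>1 .
\]
By the monotonicity property, $\mu$ and all three averages in
Eq.~\ref{msprime} then decrease for $x\ge J$. Moreover $m_s''(J)<0$,
because $G_{z-1}'(J)<0$. Equation~\ref{ode} gives $m_d''(0)>0$. The
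maximum $\chi$ is therefore attained at some $x_c\in(0,J]$.

Suppose first that $x_c<J$, and take $x=x_c+a$ and $y=x_c-a$ with $a$
small. Then $m_d(x)-m_d(y)=2a\chi+O(a^3)$. Consider two adjacent spins
whose other neighbors are held up by large random fields, with shifted
fields $\tilde h_1=J-\alpha_+$ and $\tilde h_2=\alpha_--J$. For
$\alpha_\pm\in(0,J)$ they form a Preisach unit as before. If
$y<\alpha_+<\alpha_-<x$, the pair is down at field $y$ on subloop $x$,
but is frozen up at the tip of subloop $y$. This has probability at
least $ca^2$. By no passing no spin does the reverse, so
$m_d(y)-m(y;x)\ge ca^2$. Hence $\Gamma>\chi$ for small $a$.

Suppose next that $x_c=J$, and take $x=J+a$ and $y=J-a-\zeta$ with
$0<\zeta<a$ small. We claim that
\be
m(y;x)\le m_s(y)+C\zeta^2 .
\label{ret}
\ee
Let $s_j^\uparrow$ be the state of $j$ on the ascending saturation
branch at $y$, with its inward neighbor held down. Let $s_j^\downarrow$
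be its state on the descending branch at $-x$, with that neighbor held
up. The two obey the same recursion, at the fields $y$ and
$2J-x=y+\zeta$. Thus $s^\downarrow\ge s^\uparrow$, and they differ with
probability $O(\zeta)$.

Let $s_j^{ret}\ge s_j^\uparrow$ be the state after descending to $-x$
and returning to $y$, with the inward neighbor held down. It is up
exactly when at least one of the two fields
\[
h_j+y-J+J\sum_ks_k^{ret},\qquad h_j-x-J+J\sum_ks_k^\downarrow
\]
is positive. Since $x+y=2J-\zeta$, there are only two ways for the
second alone to be positive. Either two neighbors have
$s_k^\downarrow\ne s_k^\uparrow$, or one does and $h_j$ lies in an
interval of length $\zeta$. Both have probability $O(\zeta^2)$.

The probability $P_r$ that $s_j^{ret}=+1$ therefore satisfies
$P_r\le F(P_r,y)+C\zeta^2$. By no passing $P(y)\le P_r\le P(x)$, and in
this range $\partial_PF\le1-\lambda/2$ when $a$ is small. Hence
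$P_r-P(y)=O(\zeta^2)$. The same two alternatives at the central site
give Eq.~\ref{ret}. Expanding $m_s$ about $J$, we obtain
\[
(x-y)(\Gamma-\chi)\ge|m_s''(J)|\,a\zeta-C\zeta^2-O(a^3).
\]
This is positive if $\zeta/a$ is a small enough constant and $a$ is then
taken small. The proof of Eq.~\ref{chord} is complete.

Continuous demagnetization thus ends at $K_d=1/\Lambda$, strictly before
the critical point at $1/\chi$. For all $K<K_d$ the slope of the curve
stays below $\chi/(1-\chi/\Lambda)$, so the mean avalanche size does not
diverge. For $K_d<K<1/\chi$ a sweep eventually stalls on a chord of
slope $1/K$. By Eq.~\ref{chord} that chord has $x-y\ge(1/K-\chi)/C$. The
tip then drops by $(x-y)/K$, which stays bounded away from zero as
$K\to K_d$. The transition is first order.

Since $\chi$ diverges as $1/\lambda$, the line $K_d(R)$ ends at the
critical point $(R_c,0)$. By contrast, the saturation branch
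$H=y-Km_s(y)$ involves only the analytic function $m_s$. It still
acquires its jump continuously, through a diverging slope, at
$K=1/\max m_s'$.

%\section{Conclusions}

The demagnetization curve of the Bethe lattice has two sets of critical
exponents. Above the critical field they are those of the saturation
loop, and below it they are new, with $X'=-1$. A ferromagnetic infinite
range coupling of any strength removes this critical point altogether.
On hypercubic lattices the same coupling forces $\delta_d\le2$ at
effective fields in $(0,2J)$. We have not determined $X'$ for the purely
short range model in three dimensions, to which these arguments do not
apply. Our results do indicate that a test of $X'$ should analyze the
noise below the critical field separately, since integrating over all
fields can hide the difference.

\end{document}
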